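\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}[1]{\mathbf{C}^{#1}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Universal Controls\\ for Pipes, Canals and Their Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the isentropic Euler and Saint-Venant equations with friction and slope, controlled at the two ends of a pipe or canal. For each subsonic steady state we construct one bounded control that drives every entropy solution exactly to that state in a fixed time. Neither the control nor the time depends on the initial datum, which is arbitrary in $\Lp\infty$ and may contain vacuum. In the same sense, a pipe can be emptied in any positive time. Global exact controllability of networks with valves and the existence of optimal controls with prescribed final state follow. The main tools are a bound independent of the datum and a De Giorgi iteration in the mass coordinate.

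\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 93B05, 49J20, 76N25.
\end{abstract}

\section{Introduction}

Flows in gas pipelines and open canals are usually described by $2\times2$ balance laws, coupled at junctions and steered by compressors, gates and valves. Colombo, Guerra, Herty and Sachers~\cite{CGHS} proved well posedness and existence of optimal controls for such models in the presence of shocks. Their theory is local in time and concerns data with small total variation near a subsonic state. It does not address whether a desired operating regime can actually be reached, in particular from a state far away from it.

For classical solutions, local exact controllability is well understood~\cite{Cirina,Li}, and Gugat and Leugering~\cite{GL03,GL09} connected distant steady states of a canal. For entropy solutions, large data have been treated for scalar laws~\cite{AnconaMarson,DonadelloPerrollaz,Horsin} and Temple systems~\cite{AnconaCoclite}. Global stabilization was recently obtained for scalar laws coupled only through the boundary~\cite{BCH}. In a genuinely coupled system, shocks keep generating waves of the other family. Bressan and Coclite~\cite{BressanCoclite} showed that this can prevent solutions with small total variation from ever becoming constant. For the Euler equations, Glass~\cite{Glass07,Glass14} overcame this obstruction. His results are the closest to ours. They concern data with small total variation, away from vacuum and without sources, and the control is computed from the datum by front tracking.

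The present paper deals with the model of~\cite[Section~3]{CGHS},
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\partial_t\rho+\partial_xq=0\\[2pt]
\displaystyle\partial_tq+\partial_x\Bigl(\frac{q^2}{\rho}+p(\rho)\Bigr)=-\nu\,\frac{q|q|}{\rho}-\rho\,b(x)
\end{array}\right.
\qquad t\in[0,T],\quad x\in[0,L],
\end{equation}
where $p$ is a $\gamma$ law with $1<\gamma<3$. The main result, Theorem~\ref{thm:main}, says that each subsonic steady state admits a \emph{universal} control. This is a single pair of boundary data that brings \emph{all} bounded entropy solutions exactly to the target at the same time $T$. The datum need not be small, of bounded variation or free of vacuum. It need not even be known, and the uniqueness of entropy solutions is not required. Without sources, a constant state with velocity $\bar v$ and sound speed $\bar c$ is reached in any time $T>L/(|\bar v|+\bar c)$. This is the crossing time of the fast waves, whereas the linearized problem needs that of the slow ones. Theorem~\ref{thm:net} gives global exact controllability of networks with valves, cycles included.

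The control acts in three stages. First the pipe discharges freely, after which all solutions obey a common bound. Then a dense supersonic stream is injected, and all solutions become equal to one classical solution. Finally, this solution is led to the target. Passing through a fast flow is the idea of Coron's return method~\cite{Coron}, see also~\cite{Glass07,Horsin}. The last stage follows~\cite{Cirina,GL03,GL09,Li}.

The difficulty lies in the second stage. A small amount of the original fluid might send large disturbances upstream, and invariant regions do not exclude this. We prove that such disturbances cannot cross a fixed mass of injected fluid. The proof uses the entropies of~\cite{LPT} and the Varadhan interaction identity as presented in~\cite{GolsePerthame}; see~\cite{Talamini} for a related dispersive estimate. De Giorgi iterations were applied to scalar laws by Silvestre~\cite{Silvestre}, and to the case $\gamma=3$ away from vacuum by Golding~\cite{Golding}. Here the cutoffs are taken in the mass coordinate, which makes the iteration close even at vacuum.

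Our controls act at both ends and pass through supersonic states. We do not claim that the control times are optimal.

The results for one pipe are stated in Section~\ref{sec:pipe} and applied to pipelines, canals and networks in Section~\ref{sec:appl}. Section~\ref{sec:TD} contains the remaining proofs.

\section{The Control Problem in a Pipe}\label{sec:pipe}

We make the following assumptions.
\begin{description}
\item[(P)] $p(\rho)=\theta^2\rho^\gamma/\gamma$, where $1<\gamma<3$ and $\theta=(\gamma-1)/2$.
\item[(G)] $\nu\ge0$ is a constant and $b\in\C2([0,L])$. We set $\beta=\max|b|$.
\end{description}
The constant in \textbf{(P)} only fixes the unit of density. Write $u=(\rho,q)$, let $f(u)$ be the flux in~\eqref{eq:sys}, and set
\[
v=q/\rho,\qquad r=\rho^\theta,\qquad z=v-r,\qquad w=v+r,\qquad F(x,v)=-\nu v|v|-b(x).
\]
The sound speed is $c=\theta r$, and the characteristic speeds are $\lambda_1=v-c$ and $\lambda_2=v+c$. A state with $\rho>0$ is \emph{subsonic} if $|v|<c$ and \emph{supersonic} if $|v|>c$. Explicit states are always written as pairs $(r,v)$. For $V\in\R$, let
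\[
|u|_V=|v-V|+r\quad\mbox{if }\rho>0,\qquad\qquad |u|_V=0\quad\mbox{if }\rho=q=0 .
\]
A measurable function $u$ is \emph{bounded} if $|u|_0\in\Lp\infty$.

Let $\mu$ be the probability measure on $[-1,1]$ with density proportional to $(1-s^2)^{(1-\theta)/(2\theta)}$. The weak entropies and their fluxes are
\begin{equation}\label{eq:entropies}
\eta_\psi(u)=\rho\int\psi(v+rs)\,d\mu(s),\qquad
\zeta_\psi(u)=\rho\int(v+\theta rs)\,\psi(v+rs)\,d\mu(s).
\end{equation}
If $\psi=\psi(\xi)$ is convex, then $\eta_\psi$ is convex in $u$, see~\cite{LPT}. The choices $\psi=1,\ \xi,\ \xi^2/2$ give mass, momentum and energy. The gradient
\[
D\eta_\psi=\int\bigl(\psi+(\theta rs-v)\psi',\ \psi'\bigr)\,d\mu
\]
is continuous in $(r,v)$ up to $r=0$. So, for every pair $a=(r,v)$ with $r\ge0$, we may define
\begin{align*}
\eta_\psi(u|a)&=\eta_\psi(u)-\eta_\psi(a)-D\eta_\psi(a)\,(u-a),\\
\zeta_\psi(u|a)&=\zeta_\psi(u)-\zeta_\psi(a)-D\eta_\psi(a)\,\bigl(f(u)-f(a)\bigr),
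\end{align*}
the difference $u-a$ being taken in the conserved variables.

A \emph{control} is a pair $\Pi=(\Pi_0,\Pi_L)$ of $\BV$ functions $t\mapsto(r,v)\in[0,+\infty[\,\times\R$. They are the states imposed outside the two ends. We denote by $\|\Pi\|_\infty$ the essential supremum of $|v|+r$ over both. The boundary conditions are those of Dubois and LeFloch~\cite{DuboisLeFloch}, see also~\cite{BerthelinBouchut}.

\begin{definition}\label{def:sol}
A bounded function $u$ on $[0,T]\times[0,L]$ is an entropy solution with bounded datum $u_o$ and control $\Pi$ if, for every convex $\psi\in\C2(\R)$:
\begin{description}
\item[(W)] for all nonnegative $\phi\in\C1_c([0,T[\,\times\,]0,L[)$,
\[
\iint\bigl(\eta_\psi(u)\,\partial_t\phi+\zeta_\psi(u)\,\partial_x\phi+F\,\eta_{\psi'}(u)\,\phi\bigr)dx\,dt+\int\eta_\psi(u_o)\,\phi(0,x)\,dx\ge0;
\]
\item[(B)] for a.e.\ $t$, \quad $\zeta_\psi\bigl(u(t,0+)\,|\,\Pi_0(t)\bigr)\le0\le\zeta_\psi\bigl(u(t,L-)\,|\,\Pi_L(t)\bigr)$.
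\end{description}
\end{definition}

Affine $\psi$ give the weak form of~\eqref{eq:sys}, so $u(t)$ is defined for every $t\in[0,T]$ by weak continuity. In \textbf{(B)}, the traces are the weak$*$ traces of $\zeta_\psi(u)$ and $f(u)$. They exist because, by \textbf{(W)}, the map $x\mapsto\int\zeta_\psi(u)\phi(t)\,dt$ is monotone up to a Lipschitz function for each test function $\phi\ge0$, see~\cite{ChenFrid}.

\begin{proposition}\label{prop:exist}
Let \textbf{(P)} and \textbf{(G)} hold, and let $T>0$.
\begin{enumerate}
\item For every bounded datum and every control there is an entropy solution.
\item Every entropy solution satisfies $|u|_0\le\max\{\esssup|u_o|_0,\|\Pi\|_\infty\}+\beta t$.
\item Let $u^n$ be entropy solutions with datum $u_o$ and uniformly bounded controls converging a.e.\ to a control $\Pi$. Then a subsequence converges in $\Lp1$ to an entropy solution $u$ with datum $u_o$ and control $\Pi$, and $u^n(T)\rightharpoonup u(T)$ along it.
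\end{enumerate}
\end{proposition}

\begin{definition}
A control $\Pi$ is \emph{universal} for the target $\bar u=\bar u(x)$ in time $T$ if every entropy solution on $[0,T]$ with control $\Pi$, whatever its bounded datum, satisfies $u(T)=\bar u$.
\end{definition}

A \emph{subsonic steady state} is a time independent $\C1$ solution of~\eqref{eq:sys} that is subsonic at every $x\in[0,L]$.

\begin{theorem}\label{thm:main}
Let \textbf{(P)} and \textbf{(G)} hold.
\begin{enumerate}
\item Every subsonic steady state admits a universal control in every sufficiently large time.
\item The vacuum admits a universal control in every time $T>0$.
\end{enumerate}
If moreover $\nu=0$ and $b=0$, the following holds.
\begin{enumerate}
\setcounter{enumi}{2}
\item Every constant state $\bar u$ with $\bar\rho>0$ admits a universal control in every time $T>L/(|\bar v|+\bar c)$.
\item If the constant state $\bar u$ is supersonic, the constant control $\Pi_0=\Pi_L=\bar u$ is universal for $\bar u$ in every sufficiently large time.
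\item Let $\bar U$ be a solution on $\R\times[0,L]$, bounded in $\C2$, with values in a compact subset of $\{\rho>0,\ \lambda_1\lambda_2\neq0\}$. For all large $T$, the target $\bar U(T)$ admits a universal control in time $T$.
\end{enumerate}
All these controls are piecewise Lipschitz.
\end{theorem}

No smallness is required of $L$, $\nu$ or $b$. Both results are proved in Section~\ref{sec:TD}. They allow us to optimize costs like those in~\cite{CGHS} for large data and under an exact terminal constraint.

\begin{proposition}\label{prop:opt}
Let the target $\bar u$ and the time $T$ be as in any item of Theorem~\ref{thm:main}. Let $u_o$ be bounded, and let $J_1\geq 0$ be lower semicontinuous in $\Lp1$. Then
\[
\mathcal J(\Pi,u)=\mathrm{TV}(\Pi)+\|\Pi\|_\infty+\int_0^TJ_1\bigl(u(t)\bigr)\,dt
\]
attains its minimum over the pairs $(\Pi,u)$ in which $u$ is an entropy solution with datum $u_o$, control $\Pi$ and $u(T)=\bar u$.
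\end{proposition}

\begin{proof}
Such pairs exist by Theorem~\ref{thm:main} and Proposition~\ref{prop:exist}. We may assume that the infimum is finite. By Helly's theorem and item~3 of Proposition~\ref{prop:exist}, a minimizing sequence has a subsequence converging in $\Lp1$ to an admissible pair. The first two terms of $\mathcal J$ are lower semicontinuous, and so is the third by Fatou's lemma.
\end{proof}

\section{Gas Pipelines, Open Canals and Networks}\label{sec:appl}

\subsection{A Single Pipeline or Canal}

For a gas pipe with inclination $\alpha\in\C2$, take $b=g\sin\alpha$. By Theorem~\ref{thm:main}, any subsonic operating regime can be restored after any bounded disturbance, by a manoeuvre fixed in advance. Proposition~\ref{prop:opt} applies, for instance, with the pressure tracking term $J_1=\int_{x_a}^{x_b}|p(\rho)-\bar p|\,dx$ of~\cite[Section~3.1]{CGHS}.

For a rectangular canal with depth $H$ and discharge per unit width $Q$, the equations are
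\[
\partial_tH+\partial_xQ=0,\qquad
\partial_tQ+\partial_x\Bigl(\frac{Q^2}{H}+\frac g2H^2\Bigr)=-gH\sin\alpha(x)-\nu\frac{Q|Q|}{H}.
\]
This is~\eqref{eq:sys} with $\gamma=2$ and $(\rho,q)=4g\,(H,Q)$. The initial state may contain dry regions and bores of any height. Item~4 says that a uniform torrential regime, imposed at the ends of a horizontal frictionless canal, establishes itself exactly after a time independent of the initial state. Proposition~\ref{prop:opt} covers the overflow term $J_1=\int(H-\bar h)_+\,dx$.

\subsection{Networks with Valves}

Consider a finite connected graph of pipes with the same cross section, pressure law and friction coefficient. The slopes $b_l$ are of class $\C2$ and vanish near the nodes. Some nodes are \emph{terminals}, where the flow is controlled from outside. The others are \emph{junctions} equipped with valves. As in~\cite[Section~3.2.2]{CGHS}, the flows through the valves are controls, subject to the conservation of mass.

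Accordingly, a \emph{solution on the network} is a family of bounded functions $u_l$ satisfying \textbf{(W)} in each pipe, such that at each junction the traces of the outgoing mass flows add up to zero. We assume:
\begin{description}
\item[(N)] Every pipe lies on a simple path joining two distinct terminals.
\end{description}

\begin{theorem}\label{thm:net}
Let \textbf{(P)} and \textbf{(N)} hold. Let $\bar u_l$ be subsonic steady states in the pipes, conserving mass at the junctions. There is $T>0$ such that, for every bounded initial datum, a solution on the network satisfies $u_l(T)=\bar u_l$ for all $l$.
\end{theorem}

The proof, in Section~\ref{sec:controls}, gives a schedule that does not depend on the datum. While the state is unknown, each valve is either shut or lets the fluid pass freely. Flows are prescribed only afterwards, along a classical subsonic solution.

\section{Technical Details}\label{sec:TD}

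Unless the datum is mentioned, the statements below use \textbf{(W)} only with test functions vanishing at $t=0$. They therefore apply on any time subinterval. Monotonicity and one sided limits in $t$ are meant up to null sets. We fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,+\infty[$.

\subsection{Entropy Inequalities and Existence}

Extend an entropy solution $u$ by vacuum outside $[0,L]$. For $\psi=\psi(t,\xi)$ of class $\C2$, write $\psi'=\partial_\xi\psi$ and define
\[
S_\psi=\eta_{\partial_t\psi}(u)+F\,\eta_{\psi'}(u),\qquad
\D_\psi=S_\psi-\partial_t\eta_\psi(u)-\partial_x\zeta_\psi(u).
\]
Call $\psi$ \emph{admissible} on an open time interval $J$ if, for a.e.\ $t\in J$, the function $\psi(t,\cdot)$ is convex, nonnegative, and vanishes on the intervals $[z,w]$ of both $\Pi_0(t)$ and $\Pi_L(t)$.

\begin{lemma}\label{lem:adm}
If $\psi$ is admissible on $J$, then $\D_\psi$ is a nonnegative measure on $J\times\R$.
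\end{lemma}

\begin{proof}
In $J\times\,]0,L[$, apply \textbf{(W)} to the piecewise linear interpolations of $\psi$ in $t$ and pass to the limit.

Let the probability measures $\omega_t$ be a weak$*$ limit of $\eps^{-1}\int_0^\eps\delta_{u(t,x)}\,dx$ along a sequence $\eps\to0$. They represent all the weak traces at $x=0$. By \textbf{(B)} and separability, for a.e.\ $t$ we have $\langle\omega_t,\zeta_{\tilde\psi}(\,\cdot\,|\Pi_0(t))\rangle\le0$ for all convex $\tilde\psi\in\C2$ at once. If $\psi$ is admissible, then $\zeta_{\psi(t)}$ and $D\eta_{\psi(t)}$ vanish at $\Pi_0(t)$. Hence
\begin{equation}\label{eq:trace}
\langle\omega_t,\zeta_{\psi(t)}\rangle\le0 .
\end{equation}
The opposite inequality holds at $x=L$. Now multiply a nonnegative test function on $J\times\R$ by $\min\{1,x/\eps,(L-x)/\eps\}_+$ and let $\eps\to0$.
\end{proof}

Let $V(t)\ge0$ solve $V'=-\nu V^2$, and let $k>0$. The \emph{excess} of $u$ is
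\begin{equation}\label{eq:excess}
\X_k(t)=\int_0^L\eta_{\Psi_k}(u)\,dx,\qquad\mbox{where}\quad\Psi_k(t,\xi)=\bigl(|\xi-V(t)|-k-\beta t\bigr)_+^3 .
\end{equation}
It vanishes exactly when $|u|_V\le k+\beta t$ for a.e.\ $x$.

\begin{lemma}\label{lem:inv}
We have $S_{\Psi_k}\le0$. Hence $\X_k$ is nonincreasing on any interval where $\Psi_k$ is admissible.
\end{lemma}

\begin{proof}
With $\psi=\Psi_k$,
\[
S_\psi=-\nu\,(v|v|-V^2)\,\eta_{\psi'}-b\,\eta_{\psi'}-\beta\,\eta_{|\psi'|}.
\]
The function $\psi'$ is odd and nondecreasing in $\xi-V$, and $\mu$ is even. So $\eta_{\psi'}$ has the sign of $v-V$, and $S_\psi\le0$. Conclude by Lemma~\ref{lem:adm}.
\end{proof}

Since the fluxes are bounded, \textbf{(W)} also shows that $\int_0^L\eta_\psi(u)\,dx$ has no upward jumps in time when $\psi$ is convex. This includes $t=0$ and holds whatever the control.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
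Item~2 follows from Lemma~\ref{lem:inv} with $V=0$. For the others we use two results of~\cite{LPS}.
\begin{itemize}
\item[(a)] Without sources and on the whole line, a datum with $|u_o|_0\le K$ has a global solution with $|u|_0\le K$ satisfying \textbf{(W)}. Being a limit of viscous approximations, it can be chosen to share the reflection symmetries of the datum.
\item[(b)] A uniformly bounded sequence whose weak entropy productions are precompact in $H^{-1}_{loc}$ is precompact in $\Lp1_{loc}$. By Murat's lemma, it suffices that the productions be locally bounded as measures.
\end{itemize}

We use fractional steps of length $h$, in the spirit of~\cite{DCL}. Set $u^h(0-)=u_o$. At time $jh$, take the weak limit $u^h(jh-)$ on $]0,L[$, keep its density, and let its velocity evolve by $\dot v=F(x,v)$ for a time $h$. Extend the result by the constants $\Pi_0(jh)$ and $\Pi_L(jh)$, and apply (a) until time $(j+1)h$. Each step increases $|v|$ by at most $\beta h$, so the $u^h$ are uniformly bounded. For convex $\psi$, convexity of $\eta_\psi$ and Taylor's formula give, for $0<x<L$,
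\begin{equation}\label{eq:split}
\partial_t\eta_\psi(u^h)+\partial_x\zeta_\psi(u^h)\le\sum_jh\,\Bigl((F\eta_{\psi'})\bigl(u^h(jh-)\bigr)+Ch\Bigr)\,\delta_{t=jh}.
\end{equation}
Thus the entropy productions are locally bounded measures, and by (b) a subsequence converges in $\Lp1$ to some $u$.

Let $\hat u^h(t)=u^h(jh-)$ for $(j-1)h<t\le jh$. Then $\hat u^h\rightharpoonup u$. The energy inequality within each step shows that any weak limit of the energy of $\hat u^h$ is at most the energy of $u$. The energy is strictly convex, so $\hat u^h\to u$ in $\Lp1$. Hence~\eqref{eq:split} yields \textbf{(W)}.

We check \textbf{(B)} at $x=0$. During one step, $u^h$ equals $a=\Pi_0(jh)$ far to the left, by the finite speed of propagation. Integrate the inequality for the pair $\eta_\psi(\cdot|a)\ge0$, $\zeta_\psi(\cdot|a)$ over $x\le0$. This gives
\[
\int_{jh}^{(j+1)h}\zeta_\psi\bigl(u^h(t,0+)\,|\,a\bigr)\,dt\le0 .
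\]
So the weak$*$ limits $\hat\zeta_\psi$ and $\hat f$ of the traces of $\zeta_\psi(u^h)$ and $f(u^h)$ satisfy
\[
\hat\zeta_\psi\le\zeta_\psi(\Pi_0)+D\eta_\psi(\Pi_0)\bigl(\hat f-f(\Pi_0)\bigr).
\]
Test~\eqref{eq:split} with $\phi(t)(1-x/\eps)_+$, where $\phi\ge0$. Let $h\to0$ and then $\eps\to0$. We find that the trace of $\zeta_\psi(u)$ is at most $\hat\zeta_\psi$, with equality for affine $\psi$. This proves \textbf{(B)}, and item~1.

Item~3 follows from (b), the same passage to the limit at the boundary, and weak equicontinuity in time.
\end{proof}

If the restarting data are instead extended by reflection at both ends, the same scheme gives a bounded solution of \textbf{(W)} with $q(t,0+)=q(t,L-)=0$. We call it a solution in the \emph{closed} pipe.

\medskip

Let $U=(\bar r,\bar v)$ be a Lipschitz solution with $\inf\bar r>0$. For $\psi=\xi^2/2$, set $E=\eta_\psi(u|U)$ and $G=\zeta_\psi(u|U)$. With $p(\rho|\bar\rho)=p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)$,
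\begin{equation}\label{eq:EG}
E=\frac{\rho(v-\bar v)^2}{2}+\frac{p(\rho|\bar\rho)}{\gamma-1},\qquad
G=\bar vE+\frac{\rho(v-\bar v)}{2}\Bigl((v-\bar v)^2+\theta(r^2-\bar r^2)\Bigr).
\end{equation}
The relative entropy computation of Dafermos and DiPerna, see~\cite[Chapter~5]{Dafermos}, gives
\[
\partial_tE+\partial_xG\le-\partial_x\bar v\,\bigl(\rho(v-\bar v)^2+p(\rho|\bar\rho)\bigr)+\rho(v-\bar v)\bigl(F(x,v)-F(x,\bar v)\bigr).
\]
The last term is nonpositive. We say that $u$ is \emph{controlled by $U$} if $\Pi_0=U(\cdot,0)$ and $\Pi_L=U(\cdot,L)$. In that case \textbf{(B)} implies, for every Lipschitz $\phi\ge0$,
\begin{equation}\label{eq:rel}
\frac{d}{dt}\int_0^L\phi E\,dx\le\int_0^L(E\,\partial_t\phi+G\,\partial_x\phi)\,dx+2\|\partial_x\bar v\|_{\Lp\infty}\int_0^L\phi E\,dx .
\end{equation}
In particular, if $u=U$ on some time interval, then $u=U$ for as long as $u$ is controlled by $U$.

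\begin{lemma}\label{lem:flux}
For each $\sigma>\theta$ there is $\delta\in\,]0,\theta[$ such that, for all $V\in\R$,
\[
G\ge(V-\sigma)E\qquad\mbox{whenever}\quad|\bar r-1|+|\bar v-V|\le\delta\quad\mbox{and}\quad|u|_V\le1+3\delta .
\]
\end{lemma}

\begin{proof}
First let $U=(1,0)$ and $|v|+r\le1$. We claim that $|G|\le\theta E$. Write $|v|=\theta y$ and $1-r=\theta a$, so that $0\le y\le a$. For $r<s\le1$ we have $(1-s^2)/s\ge2(1-s)$ and $s^{1/\theta}\ge\rho\,e^{(s-r)/\theta}$. Hence
\begin{align*}
2E&=\rho v^2+\int_r^1(1-s^2)\,s^{1/\theta-1}\,ds\ \ge\ \rho\,\theta^2\bigl(y^2+2(e^a-1-a)\bigr),\\
2|G|&=\rho\,\theta^3\,y\,\bigl|y^2-(1+r)a\bigr|\ \le\ \rho\,\theta^3\max\{2ay,\ y^3-y^2\}.
\end{align*}
Now $2ay\le y^2+a^2$. Also $y^3-y^2\le2y^2+y^3/3+y^4/12$, since $y^2-8y+36>0$. Both bounds are at most $y^2+2(e^a-1-a)$, which proves the claim.

The ratio $|G|/E$ is continuous in $(r,v)$ away from $(1,0)$, and its upper limit at $(1,0)$ is $\theta$ by Taylor's formula. So it is at most $\theta+o(1)$ on $\{|v|+r\le1+\delta'\}$ as $\delta'\to0$. By~\eqref{eq:EG}, the ratio $(G-\bar vE)/(\bar rE)$ depends only on $r/\bar r$ and $(v-\bar v)/\bar r$. The lemma follows.
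\end{proof}

\subsection{A Bound Independent of the Datum}

\begin{proposition}\label{prop:bound}
Let $\eps=\theta/(6+6\nu L)$ and $K_*=\max\bigl\{2\|\Pi\|_\infty,\sqrt{6L\beta/(\eps\theta)}\bigr\}$. Every entropy solution satisfies
\[
|u(t,x)|_0\le\max\Bigl\{K_*,\ \frac{3L}{\eps\,\theta\,t}\Bigr\}\qquad\mbox{for a.e.\ }(t,x).
\]
\end{proposition}

\begin{proof}
Let $K\ge K_*$ be positive, and set $\Delta=3L/(\theta K)$. We show that if $|u|_0\le K$ for $t>t_1$, then $|u|_0\le(1-\eps)K$ for $t>t_1+\Delta$.

Fix $t_2>t_1$. For $t_2<t<\min\{t_2+\Delta,T\}$, let
\[
k(t)=(1-2\eps)K+\eps K\,\frac{t-t_2}{\Delta},\qquad\psi=\bigl(\xi-k(t)\bigr)_+^3 .
\]
This $\psi$ is admissible, because $k\geq K/2$. Where $\eta_\psi(u)>0$ we have $w>(1-2\eps)K$ and $z\ge-K$, so $v>-\eps K$. There,
\[
F\le\nu\eps^2K^2+\beta\le\frac{\eps\theta K^2}{3L}=k',
\]
and thus $S_\psi=(F-k')\,\eta_{\psi'}\le0$. Moreover, if $\xi=v+rs>k$, then
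\[
v+\theta rs=\theta\xi+(1-\theta)v\ge(\theta-3\eps)K\ge\theta K/2 .
\]
Hence $\zeta_\psi\ge\theta K\eta_\psi/2$. Apply Lemma~\ref{lem:adm} with the weight $\phi=(\theta K(t-t_2)/2-x)_+$. The integral $\int_0^L\phi\,\eta_\psi\,dx$ is nonincreasing and starts from $0$, so it vanishes. Therefore $w\le(1-\eps)K$ off the vacuum for $2\Delta/3<t-t_2<\Delta$. As $t_2$ is arbitrary, this holds for all $t>t_1+\Delta$. The bound on $z$ follows by reflection.

Given a positive $K\geq K_*$, choose $n$ such that $|u|_0\le K(1-\eps)^{-n}$. After $n$ such steps we have $|u|_0\le K$. The time needed is at most $\sum_{j\ge1}3L(1-\eps)^j/(\theta K)\le3L/(\eps\theta K)$.
\end{proof}

\subsection{Shielding by a Layer of Fluid}

We start from the interaction estimate, see~\cite{GolsePerthame}.

\begin{lemma}\label{lem:inter}
For $i=1,2$, let $P_i,Q_i\in\Lp\infty(J\times\R)$ vanish for $x\notin[0,L]$, with $J$ a bounded open interval. Assume that $\pi_i=\partial_tP_i+\partial_xQ_i$ are finite measures. Then
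\[
\Bigl|\iint(P_1Q_2-P_2Q_1)\,dx\,dt\Bigr|\le2\prod_{i=1}^2\Bigl(\esssup_t\|P_i(t)\|_{\Lp1}+|\pi_i|(J\times\R)\Bigr).
\]
\end{lemma}

\begin{proof}
Mollify, and integrate in time the identity
\[
\frac{d}{dt}\iint_{x<y}P_1(x)P_2(y)=\int(P_1Q_2-P_2Q_1)\,dx+\iint_{x<y}\bigl(\pi_1(x)P_2(y)+P_1(x)\pi_2(y)\bigr).\qedhere
\]
\end{proof}

The \emph{mass coordinate} of $u$ is the Lipschitz function $m$ defined by
\[
\partial_tm=q,\qquad\partial_xm=-\rho,\qquad m(0,0)=0 .
\]
The fluid initially in the pipe has $m\le0$. The next result says that a small excess cannot reach the fluid with $m\ge M$.

\begin{proposition}\label{prop:shield}
Fix $V\geq 0$ solving $V'=-\nu V^2$ on $[0,t_*]$, and positive $k,\delta,M,R$. There is $\eps>0$ with the following property. Let $\beta\le1$, and let $u$ be an entropy solution on $[0,t_*]$ such that $|u|_0\le R$, $\Psi_k$ is admissible and $\X_k(0+)\le\eps$. Then
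\[
|u|_V\le k+\delta+\beta t\qquad\mbox{a.e.\ on }\{m\ge M\}.
\]
\end{proposition}

\begin{proof}
The constants $C\geq 1$ below depend neither on $j$, nor on $u$, nor on $b$. Extend $m$ as a constant in $x$ on each side of $[0,L]$. For $j\ge0$ set
\[
k_j=k+\beta t+\delta(1-2^{-j}),\qquad\psi_j=\bigl(|\xi-V|-k_j\bigr)_+^3,\qquad M_j=M(1-2^{-j}).
\]
Each $\psi_j$ is admissible and of the form~\eqref{eq:excess}. Let $\chi_0=1$ and $A_0=0$. For $j\ge1$, let
\[
\chi_j=\vartheta\Bigl(\frac{m-M_{j-1}}{M_j-M_{j-1}}\Bigr),\qquad
\Omega_j=\{|u|_V>k_j,\ m>M_{j-1}\},\qquad
A_j=\iint_{\Omega_j}\rho^2r^2\,dx\,dt .
\]
Finally, for $j\ge0$, set
\[
N_j=\esssup_t\int\chi_j\,\eta_{\psi_j}\,dx+\iint\chi_j\,d\D_{\psi_j},\qquad Z_j=N_j+A_j .
\]

\smallskip\noindent\textbf{1. The cost of the cutoff.}
Let $\chi_j'$ be the derivative of $\chi_j$ with respect to $m$. For $\psi$ such that $\D_\psi$ is a measure,
\begin{equation}\label{eq:cut}
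\partial_t(\chi_j\eta_\psi)+\partial_x(\chi_j\zeta_\psi)=\chi_j(S_\psi-\D_\psi)-\chi_j'\,\rho\,(\zeta_\psi-v\eta_\psi).
\end{equation}
Since $\mu$ is even,
\begin{equation}\label{eq:lag}
\rho\,|\zeta_\psi-v\eta_\psi|=\theta\rho^2r\,\Bigl|\int s\,\bigl(\psi(v+rs)-\psi(v)\bigr)\,d\mu\Bigr|\le\rho^2r^2\sup_{|\xi|\le R}|\psi'| .
\end{equation}
If $\psi$ vanishes for $|\xi-V|\le k_j$, the last term in~\eqref{eq:cut} vanishes outside $\Omega_j$. For $j=0$ it is absent. Take $\psi=\psi_j$ and use Lemmas~\ref{lem:adm} and~\ref{lem:inv}. For $j\ge1$ we have $\chi_j=0$ at $t=0$, because $m(0,\cdot)\le0$. Therefore
\begin{equation}\label{eq:N}
N_0\le2\X_k(0+),\qquad\qquad N_j\le C\,2^jA_j\quad\mbox{for }j\ge1 .
\end{equation}

\smallskip\noindent\textbf{2. The gain from the interaction.}
Let $y=\xi-V$ and $\delta_j=2^{-j-3}\delta$, so that $k_{j+1}=k_j+4\delta_j$. Define
\[
\varphi(t,\xi)=\vartheta\bigl((y-k_j-\delta_j)/\delta_j\bigr).
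\]
Let $\psi$ be either $\varphi$ or $y\varphi$. On the support of $\psi$ we have $y\ge k_j+\delta_j$. Consequently
\[
|\psi''|\le C^{j+1}\psi_j''\ \mbox{ on }\R,\qquad
|\psi|+|\psi'|+|\partial_t\psi|\le C^{j+1}\psi_j\ \mbox{ for }|\xi|\le R .
\]
By the first inequality, both functions $C^{j+1}\psi_j\pm\psi$ are convex. They vanish for $|y|\le k_j$, so they are nonnegative and admissible. Lemma~\ref{lem:adm} gives $|\D_\psi|\le C^{j+1}\D_{\psi_j}$. By the second inequality, $|\eta_\psi|+|S_\psi|\le C^{j+1}\eta_{\psi_j}$. Set
\[
(P_1,Q_1)=\chi_j\,(\eta_\varphi,\zeta_\varphi),\qquad(P_2,Q_2)=\chi_j\,(\eta_{y\varphi},\zeta_{y\varphi}).
\]
In view of~\eqref{eq:cut} and~\eqref{eq:lag}, both factors in Lemma~\ref{lem:inter} are at most $C^{j+1}Z_j$.

On the other hand, symmetrizing the double integral given by~\eqref{eq:entropies},
\[
P_1Q_2-P_2Q_1=\frac\theta2\,\chi_j^2\,\rho^2r^2\iint\varphi(v+rs)\,\varphi(v+rs')\,(s-s')^2\,d\mu(s)\,d\mu(s')\ \ge0 .
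\]
Where $w-V>k_{j+1}$, we have $\varphi(v+rs)=1$ for $1-\ell\le s\le1$, with $\ell=\min\{1,\delta_j/R\}$. There the double integral is at least $\ell^{\,3+1/\theta}/C$. The same argument, with $-y$ in place of $y$ in the definition of $\varphi$, covers the set where $V-z>k_{j+1}$. We obtain
\begin{equation}\label{eq:gain}
\iint_{\{|u|_V>k_{j+1}\}}\chi_j^2\,\rho^2r^2\,dx\,dt\le C^{j+1}Z_j^2 .
\end{equation}
The weight $\rho^2r^2$ is the same as in~\eqref{eq:lag}. This is why vacuum causes no loss.

\smallskip\noindent\textbf{3. Iteration.}
On $\Omega_{j+1}$ we have $\chi_j=1$. So~\eqref{eq:N} and~\eqref{eq:gain} give $Z_{j+1}\le C_1^{j+1}Z_j^2$ for some $C_1\ge2$. If $2\eps\le C_1^{-2}$, then $Z_j\le C_1^{-j-2}$ by induction. Hence $\rho=0$ a.e.\ on $\bigcap_j\Omega_j$. This intersection contains the set $\{|u|_V>k+\delta+\beta t,\ m\ge M\}$, on which $\rho>0$. That set is therefore null.
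\end{proof}

If $\nu=0$ and $b=0$, all the terms $S_\psi$ above vanish, and the constant in~\eqref{eq:gain} does not depend on $t_*$. The case $j=0$ then gives, without any smallness assumption,
\begin{equation}\label{eq:disp}
\iint_{\{|u|_V>k+\delta/2\}}\rho^{\gamma+1}\,dx\,dt\le C\,\X_k(0+)^2 .
\end{equation}

We can now show that a supersonic stream erases a small excess exactly.

\begin{proposition}\label{prop:flush}
Let $V'=-\nu V^2$ and $V>\sigma>\theta$ on $[0,t_*]$. Set $Y(t)=\int_0^t(V-\sigma)$ and assume $Y(t_*)>2L$. Let $\delta$ be as in Lemma~\ref{lem:flux}. For every $R$ there is $\eps>0$ with the following property. Suppose that
\begin{enumerate}
\item $\beta\le\eps$, and $U$ is a solution with $\|U-(1,V)\|_{\C1([0,t_*]\times[0,L])}\le\eps$;
\item $u$ is an entropy solution controlled by $U$, with $|u|_0\le R$ and $\X_{1+\delta}(0+)\le\eps$.
\end{enumerate}
Then $u(t)=U(t)$ for all $t\le t_*$ such that $Y(t)\ge2L$.
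\end{proposition}

\begin{proof}
Take $\eps\le\min\{\delta/2,\delta/t_*,1\}$. Then $\Psi_{1+\delta}$ is admissible and $\beta t\le\delta$. Let
\[
\mathcal B=\{|u|_V>1+3\delta\}.
\]
On $\mathcal B$ we have $\Psi_{1+\delta}(v+rs)\ge(\delta/2)^3$ for $s$ in an interval of length $\min\{1,\delta/(2R)\}$. So $\rho\le C\eta_{\Psi_{1+\delta}}$ there, and Lemma~\ref{lem:inv} gives $\int\rho\,\mathbf 1_{\mathcal B}\,dx\le C\eps$. By Lemma~\ref{lem:flux} outside $\mathcal B$, and by~\eqref{eq:EG} and $\bar v\geq V-\sigma$ on $\mathcal B$,
\begin{equation}\label{eq:bad}
Y'E-G\le C\rho\,\mathbf 1_{\mathcal B}.
\end{equation}
Use~\eqref{eq:rel} with $\phi=(Y(t)-x)_+$, which vanishes at $t=0$. Gronwall's lemma gives
\[
\int_0^L\bigl(Y(t)-x\bigr)_+\,E\,dx\le C\eps .
\]

Thus, along any sequence of such solutions with $\eps\to0$, we have $\rho\to1$ and $q\to V$ in $\Lp1$ on the connected set $\{0<t<t_*,\ 0<x<\min\{L,Y(t)\}\}$. The mass coordinates are uniformly Lipschitz and vanish at the origin, which lies in the closure of this set. By Ascoli's theorem, they converge uniformly on that closure to $Y(t)+\sigma t-x$. Define $t_1$ by $Y(t_1)=L$. It follows that, if $\eps$ is small enough,
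\[
m\ge M:=\sigma t_1/2\qquad\mbox{on }[t_1,t_*]\times[0,L].
\]

Reduce $\eps$ further, so that Proposition~\ref{prop:shield} applies with $k=1+\delta$. Then $\mathcal B\cap\{t>t_1\}$ is a null set. Use~\eqref{eq:rel} and~\eqref{eq:bad} again, now with $\phi=(Y(t)-L-x)_+$, which vanishes for $t\le t_1$. There is no error term, so $\phi E=0$ a.e.
\end{proof}

\subsection{Classical Solutions}

Away from vacuum, classical solutions satisfy the diagonal system
\[
\partial_tz+\lambda_1\partial_xz=F,\qquad\partial_tw+\lambda_2\partial_xw=F .
\]
Where $\lambda_1\lambda_2\ne0$, this is also an evolution equation in $x$. We use the following standard facts, see~\cite[Chapter~3]{Bressan} and~\cite{Li}.
\begin{description}
\item[(S)] Let $\bar W$ be a solution of $\partial_sW_i+c_i(W)\partial_yW_i=H_i(s,y,W)$ on $[0,s_*]\times\R$, bounded in $\C2$. Let the coefficients be bounded in $\C{1,1}$ for $W$ in a neighborhood of the closure of its range. If the datum and $H$ are changed by a small $\eps$ in $\C1$, the new problem has a $\C1$ solution on $[0,s_*]\times\R$, within $C\eps$ of $\bar W$ in $\C1$. The constants depend only on $s_*$, the neighborhood and the bounds. Moreover, $\C1$ solutions are unique in domains of determinacy.
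\end{description}
The estimate follows from Gronwall's lemma along characteristics, applied to $W-\bar W$ and to its $y$ derivative.

\begin{lemma}\label{lem:side}
Let $\mathcal F$ be a family of solutions on $\R\times[0,L]$, bounded in $\C2$, with values in a compact set $\mathcal K\subset\{\rho>0,\ \lambda_1\lambda_2\neq0\}$. There are $\Lambda,\eps_o,C>0$ with the following property. Let $a\in\C1(\R)$ and $\eps\le\eps_o$. Assume that for each $t_o$ there is $\bar U\in\mathcal F$ such that
\[
\|a-\bar U(\cdot,0)\|_{\C1([t_o-\Lambda,t_o+\Lambda])}\le\eps .
\]
Then there is a $\C1$ solution $U$ on $\R\times[0,L]$ with $U(\cdot,0)=a$. Near time $t_o$, it is within $C\eps$ of the corresponding $\bar U$ in $\C1$. If another $\C1$ solution on $[t_o-\Lambda,t_o+\Lambda]\times[0,L]$, with values within $\eps_o$ of $\mathcal K$, has trace $a$ at $x=0$, then it equals $U$ at time $t_o$. The same holds with data at $x=L$.
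\end{lemma}

\begin{proof}
Take $\Lambda=1+L\sup|\lambda_i|^{-1}$, the supremum being over a small neighborhood of $\mathcal K$. For each $t_o$, extend $a-\bar U(\cdot,0)$ from $[t_o-\Lambda,t_o+\Lambda]$ to $\R$ with $\C1$ norm at most $C\eps$. Apply \textbf{(S)} with $x$ as evolution variable. The domain of determinacy of this interval contains $[t_o-1,t_o+1]\times[0,L]$. By uniqueness, the solutions on these domains fit together.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $u^0$ and $\bar u$ be subsonic steady states, with $u^0$ at rest. They are joined by a $\C1$ curve $(u^s)_{s\in\R}$ of subsonic steady states, constant for $s\le0$ and for $s\ge3$, whose mass flow is $\vartheta(s-1)\,\bar q$.
\end{lemma}

\begin{proof}
A steady state has constant $q$ and solves
\[
\bigl(p'(\rho)-q^2/\rho^2\bigr)\,\partial_x\rho=-\nu q|q|/\rho-\rho\,b .
\]
The coefficient on the left is increasing in $\rho$. Start from a subsonic steady state and increase $\rho(0)$, keeping $q$ fixed. The new solution lies above the old one, so it is uniformly subsonic. It satisfies $|\partial_x\rho|\le C\rho$, and hence exists on $[0,L]$. The same bound holds for all $|q|\le|\bar q|$ while $\rho$ is large. So, if $\rho(0)$ is large enough, all these $q$ give subsonic steady states.

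For $s\in[0,1]$, raise $\rho(0)$ to such a value with $q=0$. For $s\in[1,2]$, change $q$ to $\bar q$. For $s\in[2,3]$, lower $\rho(0)$ to $\bar\rho(0)$.
\end{proof}

Apply Lemma~\ref{lem:side} with $\mathcal F=\{u^s\}$ and $a(t)=u^{\eps t}(0)$, for small $\eps$. This gives a classical solution that leads from $u^0$ exactly to $\bar u$ in finite time.

\subsection{Construction of the Controls}\label{sec:controls}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{1. Erasing the datum.}
Set
\[
V_o=\max\Bigl\{6e^{8\nu L},\frac{2}{1-\theta}\Bigr\},\qquad V(t)=\frac{V_o}{1+\nu V_ot},\qquad X(t)=\int_0^tV .
\]
Define $t_*$ and $t_{**}$ by $X(t_*)=5L$ and $X(t_{**})=8L$. Since $V=V_oe^{-\nu X}$, we have $V\ge6$ on $[0,t_{**}]$. So $V$ and $t_*$ are as in Proposition~\ref{prop:flush}, with $\sigma=1$.

Fix $\tau_o>0$, take any $\tau\ge\tau_o$, and let $\Pi_0=\Pi_L=(0,0)$ on $[0,\tau]$. Apply Proposition~\ref{prop:bound} on this interval. Every entropy solution satisfies $|u|_0\le K$ for $\tau/2<t<\tau$, with $K$ independent of $u$ and $\tau$. For large $\kappa$, rescale by
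\[
(r,v)(t,x)=\kappa\,(\tilde r,\tilde v)\bigl(\kappa(t-\tau),x\bigr).
\]
This preserves~\eqref{eq:sys} and Definition~\ref{def:sol}, with $b$ replaced by $b/\kappa^2$. We work in the new variables and drop the tildes.

The uniform flow $(1,V(t))$ solves the system with $b=0$. Extend $b$ to $\R$ with compact support. By \textbf{(S)}, there are classical solutions $U^\kappa$ with datum $(1,V_o)$ that converge to $(1,V)$ in $\C1$ on bounded time intervals as $\kappa\to\infty$. On $[0,t_*]$, we let $u$ be controlled by $U^\kappa$.

Just before $t=0$ we have $|u|_0\le K/\kappa$. Entropy integrals have no upward jumps, so
\[
\X_{1+\delta}(0+)\le C\,(K/\kappa)^{1/\theta}.
\]
For the same reason, Lemma~\ref{lem:inv} with $V=0$ gives $|u|_0\le V_o+3$ on $[0,t_*]$ for large $\kappa$. Proposition~\ref{prop:flush} now yields a threshold $\kappa_o$, independent of $u$ and $\tau$, such that for $\kappa\geq\kappa_o$
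\begin{equation}\label{eq:sync}
\mbox{every entropy solution equals $U^\kappa$ on a left neighborhood of }t_* .
\end{equation}
In the original variables this takes the time $\tau+t_*/\kappa$, which can be made arbitrarily small. By~\eqref{eq:rel}, any Lipschitz continuation of $U^\kappa$ without vacuum provides a universal control for its final state.

\smallskip\noindent\textbf{2. The vacuum (item 2).}
On $[t_*,t_{**}]$, take $\Pi_0=\Pi_L=(0,V(t))$. By~\eqref{eq:sync} and Lemma~\ref{lem:inv} with $k=2$, we have $|u|_V\le3$ there for large $\kappa$. The function $\psi=(\xi-V)^2$ is admissible on $]t_*,t_{**}[$. On the set $\{|u|_V\le3\}$ it satisfies $\zeta_\psi\ge3\eta_\psi>0$, except at vacuum. By~\eqref{eq:trace}, $\omega_t$ is concentrated at vacuum, so $q(t,0+)=0$.

Moreover, $q\ge V\rho/2\geq 0$. Testing the conservation of mass with $\bigl((X(t)-5L)/2-x\bigr)_+$ gives $\rho=0$ as soon as $X(t)\ge7L$. Given $T>0$, choose $\tau_o=T/2$, then $\kappa$ large, and finally $\tau=T-t_{**}/\kappa$.

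\smallskip\noindent\textbf{3. Constant states (item 3).}
By reflection we may assume $\bar v\ge0$. Here $U^\kappa=(1,V_o)$. In the original variables, Step~1 ends at the constant state with $z=\kappa(V_o-1)$ and $w=\kappa(V_o+1)$.

First lower $z$ to $\bar z$ by a smooth rarefaction. That is, solve the Cauchy problem on $\R$ with $w$ constant and with $z$ smooth and nondecreasing, equal to $\bar z$ for $x\le-\eps$ and to its present value for $x\ge0$. The solution is smooth for all positive times, and its slowest speed is
\[
\lambda_1=\frac{1+\theta}{2}\,\bar z+\frac{1-\theta}{2}\,\kappa\,(V_o+1).
\]
So the wave leaves the pipe in a time $O(1/\kappa)$. Then lower $w$ to $\bar w$ in the same way. The slowest speed is now $\bar v+\bar c$, and $\bar u$ fills the pipe after the time $(L+\eps)/(\bar v+\bar c)$. Choose $\tau$ and $\eps$ small and $\kappa$ large, and keep the state $\bar u$ until time $T$.

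\smallskip\noindent\textbf{4. Steady states (item 1).}
Return to the rescaled variables. For $b=0$, there is a classical motion that brings the flow of Step~1 to, or near, the state $(1,0)$. If $\nu>0$, this is the uniform flow itself, since $V$ and $V'$ tend to $0$. If $\nu=0$, use after $t_*$ the two rarefactions of Step~3 with $(\bar z,\bar w)=(-1,1)$. The first has positive speeds because $(1-\theta)(V_o+1)>1+\theta$.

Let $u^0$ be the state of rest with slope $b/\kappa^2$ and $r(0)=1$. It tends to $(1,0)$ in $\C2$ as $\kappa\to\infty$. So the constants $\Lambda,\eps_o$ of Lemma~\ref{lem:side} for $\mathcal F=\{u^0\}$ can be taken independent of large $\kappa$. Given $\eps>0$, fix an interval $J=[t_2-\Lambda-1,t_2+\Lambda+1]$ after $t_*$, such that the above motion is within $\eps$ of $(1,0)$ in $\C1(J\times[0,L])$.

Apply \textbf{(S)} to each piece of this motion in turn. At the start of each piece, extend the error from $[0,L]$ to $\R$ with small $\C1$ norm. For large $\kappa$, this continues $U^\kappa$ to a Lipschitz solution that is within $2\eps$ of $(1,0)$ in $\C1(J\times[0,L])$. Set
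\[
a(t)=(1,0)+\vartheta\bigl(\Lambda+1-|t-t_2|\bigr)\,\bigl(U^\kappa(t,0)-(1,0)\bigr).
\]
If $\eps$ was chosen small enough, Lemma~\ref{lem:side} applies. It gives a solution equal to $U^\kappa$ at time $t_2$ and to $u^0$ for large $t$. Follow $U^\kappa$ until $t_2$, and then follow this solution.

In the original variables, we have reached a state of rest with positive density. The solution constructed after Lemma~\ref{lem:curve} leads from it to $\bar u$, which can then be kept for any length of time.

\smallskip\noindent\textbf{5. Constant supersonic controls (item 4).}
By reflection and scaling, let $\bar u=(1,V)$ with $V>\theta$. Fix $\sigma\in\,]\theta,V[$, let $t_*=3L/(V-\sigma)$, and take $\delta$ from Lemma~\ref{lem:flux}. By Proposition~\ref{prop:bound}, $|u|_0\le R$ for $t>1$, with $R$ independent of $u$.

Apply~\eqref{eq:disp} from time $1$ on, with $k=1$ and with $2\delta$ in place of $\delta$. The excess $\X_{1+\delta}$ is nonincreasing, and it is at most $C\int_{\{|u|_V>1+\delta\}}\rho\,dx$. By H\"older's inequality,
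\[
(t-1)\,\X_{1+\delta}(t+)^{\gamma+1}\le C,
\]
with $C$ independent of $u$ and $t$. So the hypotheses of Proposition~\ref{prop:flush}, with $U=\bar u$, hold from a time independent of $u$. At most $t_*$ later we have $u=\bar u$, and this persists by~\eqref{eq:rel}.

\smallskip\noindent\textbf{6. Trajectories (item 5).}
The functions $\bar U(s+\ell t,\ell x)$, with $s\in\R$ and $\ell\in[0,1]$, form a family $\mathcal F$ as in Lemma~\ref{lem:side}. By item~3, all the constant states in the range of $\bar U$ admit universal controls in a common time $T_o$. Let $h$ be the function with
\[
h'(t)=\vartheta\bigl(\eps\,(t-T_o-\Lambda)\bigr),\qquad h(t)=t\ \mbox{ for large }t .
\]
Since $h''=O(\eps)$, Lemma~\ref{lem:side} applies to $a(t)=\bar U(h(t),0)$ for small $\eps$. The resulting solution is a constant state in the range of $\bar U$ for $t\le T_o$, and it equals $\bar U$ for large $t$. Append it to the construction of Step~3.
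\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
By \textbf{(N)}, finitely many simple paths between terminals cover the network. Treat them one after the other. Regard the current path as a single pipe; its slope is of class $\C2$. Steer it to a state of rest with positive density, by Proposition~\ref{prop:exist} and Theorem~\ref{thm:main}. Meanwhile all other pipes are closed, and those already brought to rest are kept at rest. Mass is conserved at every junction. Solutions on consecutive time intervals glue to a solution of \textbf{(W)}, because the $\eta_\psi$ are convex. After a time independent of the datum, each pipe is in a known state of rest.

For each pipe, let $u_l^s$ be the curve given by Lemma~\ref{lem:curve}. The flows $\vartheta(s-1)\,\bar q_l$ conserve mass for every $s$. To each junction, assign the first pipe of a path with the fewest pipes from it to a terminal. Distinct junctions get distinct pipes.

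In each unassigned pipe, apply Lemma~\ref{lem:side} with $a(t)=u_l^{\eps t}(0)$. Then go through the junctions in order of decreasing distance from the terminals. At the current junction, the solution is already defined in all incident pipes except the assigned one. In that pipe, apply Lemma~\ref{lem:side} from the junction, with the density of $u_l^{\eps t}$ and with the flow required by the conservation of mass.

By induction, all flows at the ends of the pipes equal $\vartheta(\eps t-1)\,\bar q_l+O(\eps)$ in $\C1$, and they are exactly $0$ for $t\ll0$ and exactly $\bar q_l$ for $t\gg0$. So, for small $\eps$, Lemma~\ref{lem:side} applies at each of the finitely many steps. The result is a classical solution on the network that leads from the states of rest to $(\bar u_l)$ in finite time.
\end{proof}

\end{document}
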